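\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\def\Int{\operatorname{Int}}
\def\co{\colon\thinspace}
\def\d{\partial}
\def\s{\sigma}
\def\t{\tau}

\begin{document}

\title{Hyperbolization and dual cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Belegradek's theorem that a hyperbolization map
pulls back regular neighborhoods of {\scshape pl} submanifolds.
The hyperbolized manifold is realized as a union of products of dual cones
and simplices, from which the regular neighborhood can be read off.
The argument is the same in all codimensions, and nothing has to be
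made transverse.
\end{abstract}
\maketitle

\section{Introduction}

Hyperbolization, invented by Gromov~\cite{Gro} and developed in~\cite{DJ, CD},
assigns to a finite simplicial complex $K$ a nonpositively curved polyhedron
$\bm K$ and a map $h\co\bm K\to K$. In the strict version of Charney and
Davis~\cite{CD} the curvature is negative. Curvature plays no role below, and
all we need is the way $\bm K$ is put together. Let us say that a polyhedron
$\bm K$ is {\em patterned on} $K$ if it is a union of subpolyhedra $\bm\s$,
one for each simplex $\s$ of $K$, such that
\begin{itemize}
\item[(1)] $\bm\s$ is a compact manifold of dimension $\dim\s$, possibly disconnected;
\item[(2)] $\d\bm\s$ is the union of the $\bm\rho$ over the proper faces $\rho$ of $\s$;
\item[(3)] the interiors of the manifolds $\bm\s$ are pairwise disjoint.
\end{itemize}
A {\em projection} is a continuous map $h\co\bm K\to K$ with
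$h(\bm\s)\subset\s$ for every $\s$. For a subcomplex $L$ of $K$ we write
$\bm L=\bigcup_{\s\in L}\bm\s$.

The purpose of this note is to give a simple proof of the main result
of~\cite{Bel}.

\begin{thm}[Belegradek]
\label{thm: main}
Suppose that $h\co\bm K\to K$ is a hyperbolization map of a closed
{\scshape pl} manifold, and $L\subset K$ is a closed {\scshape pl} submanifold,
locally flat or not. Then the regular neighborhood of $h^{-1}(L)$ in $\bm K$
is the pullback under $h$ of the regular neighborhood of $L$ in $K$.
\end{thm}

Hyperbolization maps are projections in the above sense
(Example~\ref{ex: hyperbolization}), and there is nothing to prove in
codimension zero. Thus Theorem~\ref{thm: main} is a special case of the following.

\begin{thm}
\label{thm: patterned}
Let $K$ be a triangulated closed manifold, and let $L$ be a subcomplex that is
a closed manifold of codimension $q\ge 1$. Let $\bm K$ be patterned on $K$, with
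a projection $h$. Then $\bm K$ and $\bm L$ are closed manifolds, and the regular
neighborhood of $\bm L$ in $\bm K$ is the pullback under $h\co\bm L\to L$ of the
regular neighborhood of $L$ in $K$.
\end{thm}

As in~\cite{Bel}, the word ``pullback'' refers to the classification of regular
neighborhoods up to concordance by maps into a classifying space. This is due to
Rourke and Sanderson~\cite{RS-I} for $q\ge 3$, to Cappell and Shaneson~\cite{CS}
for $q=2$, and to McCrory~\cite{Mc-cone} for all $q$ at once. The classification
is needed to state the theorems, and it is the only result beyond elementary
{\scshape pl} topology that we quote.

The only earlier proof of Theorem~\ref{thm: main} known to us is the original
one. It views $\bm K$ inside $K\times X$, where $X$ is the hyperbolized simplex
with a collar attached. Under a properness assumption on the hyperbolized simplex
it shows that $\bm K\subset K\times X$ and $\bm L\subset L\times X$ have
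compatible trivial normal bundles. It then moves $\bm K$ to be block transverse
to $L\times X$, using~\cite{RS-II} if $q\ge 3$ and Stone's stratified
transversality~\cite{Sto} if $q\le 2$, and compares the moved pair with the
original one.

We avoid these steps by choosing a different embedding. If $D(\s,K)$ denotes the
dual cone of $\s$, then $\bm K$ turns out to be homeomorphic to
\begin{equation}
\label{form: model}
\bigcup_{\s\in K} D(\s,K)\times\bm\s\ \subset\ K\times\bm K .
\end{equation}
The dual cones also cut the regular neighborhood $N$ of $L$ into blocks. Hence
(\ref{form: model}) meets $N\times\bm K$ in a union of whole blocks, which is
what transversality was needed for.

Several ideas are borrowed. The plan of passing to a product and then restricting
is that of~\cite{Bel}. It goes back to the study of the tangent bundle of $\bm K$
in~\cite[Section 1f]{DJ}; see~\cite{BRR} for a recent use. Conditions (1)--(3)
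describe a mock bundle of Buoncristiano, Rourke, and
Sanderson~\cite[Chapter II]{BRS}. Dual cones serve as blocks
in~\cite{RS-I, Mc-cone}, and the passage between cone complexes and posets is
found in~\cite{Mc75}. For $\bm K=K$ the set (\ref{form: model}) is the classical
cellular substitute for the diagonal. Our Lemma~\ref{lem: model} is a form of the
principle that attaching collars to the faces of a manifold does not change it;
compare~\cite[Chapter II]{BRS} and the multi-collaring theorem in~\cite{Mel}.
What we add is the observation that the model (\ref{form: model}) displays the pullback.

{\bf Structure of the paper}
Section~\ref{sec: background} collects standard material on dual cones and
thickenings. The model (\ref{form: model}) is constructed in
Section~\ref{sec: proof}, where both theorems are proved.

{\bf Notations and conventions}
Polyhedra are compact and complexes are finite. Manifolds, balls, triangulations,
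and homeomorphisms are {\scshape pl}, and our reference for these is~\cite{RS-book}.
Submanifolds of a triangulated manifold are subcomplexes. A complex and its
underlying polyhedron are denoted by the same letter. The empty set is the
$(-1)$-sphere, and the cone on it is a point.

\section{Background on dual cones and thickenings}
\label{sec: background}

{\bf Notation} For a finite poset $P$ let $|P|$ be the simplicial complex whose
simplices are the chains in $P$. We write $P_{\le a}$ for the subposet of elements
that are $\le a$, and similarly $P_{<a}$, $P_{\ge a}$, $P_{>a}$.

Reversing the order does not change $|P|$. The coordinate projections identify
$|P\times Q|$ with $|P|\times|Q|$, compatibly with passing to subposets of $P$ and $Q$.
If a simplicial complex $M$ is ordered by inclusion, then $|M|$ is its barycentric
subdivision $M'$, the vertex $\t$ being placed at the barycenter $\hat\t$.

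The {\em dual cone} of a simplex $\t\in M$ is $D(\t,M)=|M_{\ge\t}|$. It is the cone
with apex $\hat\t$ over $\dot D(\t,M)=|M_{>\t}|$, and the latter is homeomorphic to
the link of $\t$. Recall the following facts.
\begin{itemize}
\item[(D1)] The sets $D(\t,M)\setminus\dot D(\t,M)$, $\t\in M$, partition $M$.
\item[(D2)] If $J$ is a subcomplex of $M$, then $D(\t,M)\cap J$ equals $D(\t,J)$
for $\t\in J$, and is empty for $\t\notin J$.
\item[(D3)] If $M$ is a manifold, then $D(\t,M)$ is a ball of dimension
$\dim M-\dim\t$ whose boundary is $\dot D(\t,M)\cup\big(D(\t,M)\cap\d M\big)$.
\end{itemize}
The first two are immediate from the definition. The third holds because the link
of $\t$ is a sphere if $\t\notin\d M$, and otherwise is a ball bounded by the link of
$\t$ in $\d M$.

A {\em ball complex} is a cover of a polyhedron by finitely many balls, called cells,
such that the interiors of the cells are disjoint and the boundary of each cell is a
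union of cells. For example, the dual cones of a triangulated closed manifold $M$
form a ball complex $M^*$.

A {\em $q$-cone bundle} $\xi$ over a ball complex $C$ is a polyhedron $E(\xi)\supset C$
covered by balls $\beta_c\supset c$, one for each cell $c$, called {\em blocks}, such that
\begin{itemize}
\item $(\beta_c,c)$ is homeomorphic to the cone on a pair of spheres of codimension $q$,
which need not be unknotted or locally flat;
\item the interiors of the blocks are disjoint;
\item $\beta_c\cap\beta_{c'}$ is the union of the blocks over the cells in $c\cap c'$.
\end{itemize}
When all the sphere pairs are unknotted, this is a block bundle. The
{\em restriction} $\xi\vert_A$ to a subcomplex $A$ consists of the blocks over the cells of $A$.
If $T$ is a simplicial complex, then the balls $\beta_c\times\t$, $\t\in T$, form a
$q$-cone bundle $\xi\times T$ over $C\times T$, because a product of cones is a cone.

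A {\em codimension $q$ thickening} of a closed manifold $M$ is a regular neighborhood of
$M$ in a manifold of dimension $\dim M+q$. Two thickenings are {\em concordant} if they
are the two ends of a thickening of $M\times[0,1]$, see~\cite[p.172]{CS}.
Any two regular neighborhoods of $M$ in the same manifold are homeomorphic rel $M$,
and so are concordant. Here is the classification mentioned in the introduction.

\begin{thm}[McCrory~\cite{Mc-cone}]
\label{thm: classification}
For each $q\ge 1$ there is a classifying space $B_q$ for $q$-cone bundles. Every such
bundle $\xi$ over a ball complex $C$ has a classifying homotopy class
$\kappa(\xi)\in[C,B_q]$, and the following hold.
\begin{itemize}
\item[\textup{(a)}] $\kappa(\xi\vert_A)=\kappa(\xi)\vert_A$ for every subcomplex $A$ of $C$.
\item[\textup{(b)}] For a closed manifold $M$, the rule $E(\xi)\mapsto\kappa(\xi)$, where
$\xi$ ranges over $q$-cone bundles with base $M$, is a well-defined bijection from the set of
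concordance classes of codimension $q$ thickenings of $M$ onto $[M,B_q]$.
\end{itemize}
\end{thm}

Up to homotopy, $B_q$ is the space $B\widetilde{PL}_q$ of~\cite{RS-I} if $q\ge 3$, and
$B_2$ is the space $BRN_2$ of~\cite{CS}. The {\em pullback} of a thickening with
classifying map $\kappa$ under a map $g$ is the concordance class with classifying map
$\kappa\circ g$.

Property (a) implies the usual rule for products: if $\pi\co C\times T\to C$ is the
coordinate projection, then
\begin{equation}
\label{form: product}
\kappa(\xi\times T)=\kappa(\xi)\circ\pi .
\end{equation}
Indeed, let $T^+$ be the cone on $T$ with apex $o$. The bundle $\xi\times T^+$ restricts to
$\xi$ over the deformation retract $C\times o$ of its base. Hence (\ref{form: product}) holds
for $T^+$, and we restrict it to $C\times T$.

Finally, we recall how a regular neighborhood is cut into blocks. For any simplicial
map $\mu$ to the $1$-simplex $[0,1]$, the set $\mu^{-1}[0,\frac12]$ is a regular
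neighborhood of $\mu^{-1}(0)$, see~\cite[Chapter 3]{RS-book}. Given $K$ and $L$ as in
Theorem~\ref{thm: patterned}, let $\lambda\co K'\to[0,1]$ be the simplicial map with
$\lambda(\hat\s)=0$ for $\s\in L$ and $\lambda(\hat\s)=1$ for $\s\notin L$. Then
$\lambda^{-1}(0)=L$, so $N=\lambda^{-1}[0,\frac12]$ is a regular neighborhood of $L$.
Set $N_\s=N\cap D(\s,K)$.

\begin{lem}
\label{lem: normal}
The set $N_\s$ is empty for $\s\notin L$. The sets $N_\s$ with $\s\in L$ are the blocks,
over the cells $D(\s,L)$, of a $q$-cone bundle $\nu$ over $L^*$ with $E(\nu)=N$.
\end{lem}
\begin{proof}
If $\s\notin L$, then no simplex containing $\s$ is in $L$, so $\lambda=1$ on $D(\s,K)$.
Hence the $N_\s$ with $\s\in L$ cover $N$. The intersection $N_\s\cap N_\rho$ is the union of
the $N_\omega$ over the simplices $\omega\in L$ containing $\s$ and $\rho$, as required.

Let $\s\in L$. The function $\lambda$ vanishes at $\hat\s$ and is linear on each ray of the
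cone $D(\s,K)$. Thus $N_\s$ is a cone obtained from $D(\s,K)$ by shortening some rays, none of
which lies in $L$. Pseudo-radial projection~\cite[Chapter 2]{RS-book} therefore identifies
$(N_\s,D(\s,L))$ with the cone on the sphere pair $(\dot D(\s,K),\dot D(\s,L))$.
The interior of $N_\s$ is this shortened cone minus its base, so it misses $\dot D(\s,K)$.
By (D1) the interiors of the blocks are disjoint.
\end{proof}

\section{Hyperbolization as a union of product cells}
\label{sec: proof}

We first check that hyperbolization fits the setting of Theorem~\ref{thm: patterned}.

\begin{ex}
\label{ex: hyperbolization}
In~\cite{DJ} and~\cite[Section 6]{Bel} a hyperbolization of a $k$-dimensional complex $K$
is built from a {\em hyperbolized simplex}. This is a {\scshape pl} map $f$ from a compact
manifold $X$ to a $k$-simplex $\triangle$ such that, among other things, for every face
$\alpha$ of $\triangle$ the set $X_\alpha=f^{-1}(\alpha)$ is a manifold of dimension
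$\dim\alpha$ with boundary $f^{-1}(\d\alpha)$. Number the vertices of $\triangle$ from $0$ to $k$,
and let $p\co K'\to\triangle$ be the simplicial map that takes $\hat\s$ to the vertex numbered
$\dim\s$. Then
\[
\bm K=\{(s,x)\in K\times X : p(s)=f(x)\},\qquad h(s,x)=s .
\]
For a simplex $\s$ of $K'$ set $\bm\s=h^{-1}(\s)$. Since $p$ is injective on $\s$, the map
$(s,x)\mapsto x$ is a homeomorphism from $(\bm\s,h^{-1}(\d\s))$ onto
$(X_{p(\s)},\d X_{p(\s)})$. Hence $\bm K$ is patterned on $K'$, the map $h$ is a projection, and
$\bm L=h^{-1}(L)$ for every subcomplex $L$. No assumption of properness, degree, or
connectedness is used.

The two-step description of the strict hyperbolization in~\cite{CD}, through a cubical complex,
fits as well. Both steps respect subcomplexes and links, so each simplex $\s$ becomes a manifold
that is bounded by the pieces coming from the faces of $\s$ and is mapped into $\s$.
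\end{ex}

Now let $\bm K$ be any polyhedron patterned on a simplicial complex $K$. Fix a triangulation $T$
of $\bm K$ in which every $\bm\s$ is a subcomplex. Consider the set of pairs of simplices
\[
P=\{(\s,\t) : \s\in K,\ \t\in T,\ \t\subset\bm\s\},
\]
ordered so that $(\s,\t)\le(\s',\t')$ if and only if $\s\subset\s'$ and $\t\supset\t'$.
Thus $P$ is a subposet of the product of the poset $K$ and the reversed poset $T$.
Hence $|P|$ lies in $K\times T$, and the first coordinate is a simplicial map $g\co|P|\to K'$.

The condition $\t\subset\bm\s$ survives enlarging $\s$ and shrinking $\t$. Therefore
$P_{\ge(\s,\t)}$ consists of all pairs $(\s',\t')$ with $\s'\supset\s$ and $\t'\subset\t$, which gives
$|P_{\ge(\s,\t)}|=D(\s,K)\times\t$. Since every chain has a least element,
\begin{equation}
\label{form: cells}
|P|=\bigcup_{(\s,\t)\in P} D(\s,K)\times\t .
\end{equation}
This is the set (\ref{form: model}). For instance, if $K$ is an edge $[u,v]$ with midpoint $m$,
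and $\bm K$ is an arc $[a,b]$ with $a$ over $u$, then $|P|$ is the staircase
$([u,m]\times a)\cup(m\times[a,b])\cup([m,v]\times b)$.

\begin{lem}
\label{lem: model}
There is a homeomorphism $\phi\co\bm K\to|P|$ such that $\phi(\bm J)=g^{-1}(J)$ for every
subcomplex $J$ of $K$. If $K$ is a closed $k$-manifold, then so is $\bm K$.
\end{lem}
\begin{proof}
For $a=(\s,\t)\in P$ let $Q_a=D(\t,\bm\s)$ be the dual cone of $\t$ in the triangulated
manifold $\bm\s$. For fixed $\s$ these sets cover $\bm\s$. By (D2) and (D3), $Q_a$ is a ball with
interior
\[
\big(D(\t,T)\setminus\dot D(\t,T)\big)\cap\Int\bm\s ,
\]
so the interiors are pairwise disjoint by (D1) and (3). The boundary of $Q_a$ consists of two parts.
One is $\dot D(\t,\bm\s)$, the union of the $Q_{(\s,\t')}$ with $\t\subsetneq\t'\subset\bm\s$.
The other is $Q_a\cap\d\bm\s$, which by (2) and (D2) is the union of the $Q_{(\s',\t')}$ with
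$\s'\subsetneq\s$ and $\t\subset\t'\subset\bm\s'$. Thus
\[
\d Q_a=\bigcup_{b<a}Q_b .
\]

List the elements of $P$ so that $b$ precedes $a$ whenever $b<a$. We define $\phi$ on one ball
at a time so that $\phi(Q_a)=|P_{\le a}|$. The ball $Q_a$ meets the preceding balls exactly in
$\d Q_a$, which is already mapped homeomorphically onto $|P_{<a}|$. Likewise, $|P_{\le a}|$ meets
their images exactly in $|P_{<a}|$. Since $Q_a$ is homeomorphic to the cone on $\d Q_a$, and
$|P_{\le a}|$ is the cone on $|P_{<a}|$, we can extend $\phi$ over $Q_a$ by coning.

The set $\bm J$ is the union of the $Q_{(\s,\t)}$ with $\s\in J$. So $\phi(\bm J)$ is the union of
the simplices of $|P|$ all of whose vertices have first coordinate in $J$, and this is $g^{-1}(J)$.

Finally, let $K$ be a closed $k$-manifold. The link in $|P|$ of the vertex $a=(\s,\t)$ is the join
of $|P_{<a}|$ and $|P_{>a}|$. The former is the sphere $\phi(\d Q_a)$ of dimension
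$\dim\s-\dim\t-1$. The latter is the link of the interior point $(\hat\s,\hat\t)$ in the ball
$D(\s,K)\times\t$, hence a sphere of dimension $k-\dim\s+\dim\t-1$. The join is a $(k-1)$-sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: patterned}]
By Lemma~\ref{lem: model} the polyhedra $\bm K$ and $\bm L$, which are patterned on $K$ and $L$,
are closed manifolds. Identify $\bm K$ with $|P|\subset K\times T$ via $\phi$. Then $\bm L=g^{-1}(L)$.
Both $g$ and $h$ send each $\bm\s$ into the simplex $\s$, so the straight-line homotopy shows that
they are homotopic as maps $\bm L\to L$.

Let $\lambda$, $N$, $\nu$ be as in Lemma~\ref{lem: normal}. The map $\lambda\circ g\co|P|\to[0,1]$
is simplicial with zero set $\bm L$. Hence $\bm N:=g^{-1}(N)$ is a regular neighborhood of $\bm L$
in $\bm K$. Intersect (\ref{form: cells}) with $L\times T$ and with $N\times T$. By (D2) and
Lemma~\ref{lem: normal} the terms with $\s\notin L$ disappear, and we get
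\begin{equation}
\label{form: blocks}
\bm L=\bigcup_{(\s,\t)\in P,\ \s\in L} D(\s,L)\times\t ,
\qquad\qquad
\bm N=\bigcup_{(\s,\t)\in P,\ \s\in L} N_\s\times\t .
\end{equation}
The cells in the first union form a subcomplex of $L^*\times T$, because passing to a face of
$D(\s,L)\times\t$ enlarges $\s$ within $L$ and shrinks $\t$. The second union consists of the blocks
of $\nu\times T$ over these same cells. In other words, $\bm N$ is the total space of
$(\nu\times T)\vert_{\bm L}$. By Theorem~\ref{thm: classification} and (\ref{form: product}),
the thickening $\bm N$ is classified by
\[
\kappa(\nu\times T)\vert_{\bm L}
=\kappa(\nu)\circ g\vert_{\bm L}
=\kappa(\nu)\circ h\vert_{\bm L}\ \in\ [\bm L,B_q].
\]
Since $\kappa(\nu)$ classifies $N$, this says that $\bm N$ is the pullback of $N$ under $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Example~\ref{ex: hyperbolization}, Theorem~\ref{thm: patterned} applies to the barycentric
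subdivision of the pair $(K,L)$, and $\bm L=h^{-1}(L)$.
\end{proof}

\begin{rmk}
The description (\ref{form: blocks}) of $\bm N$ is an equality of polyhedra, and its proof is
independent of Theorem~\ref{thm: classification}. That theorem is used only to call the result a
pullback. If $L$ is locally flat, as it always is for $q\ge 3$, then $\nu$ is a block bundle, and
the classification in~\cite{RS-I} suffices for this last step.
\end{rmk}

\end{document}
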